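\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sm}{\setminus}
\newcommand{\sd}{\mathbin{\triangle}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Detecting 2-joins in matrix multiplication time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Charbit, Habib, Trotignon and Vu\v{s}kovi\'c showed how to find a 2-join, or a non-path 2-join, in $O(n^2m)$ time in a graph with $n$ vertices and $m$ edges. We solve both problems deterministically in $O(n^2\log^2 n)$ time plus the time to square the adjacency matrix. We also prove that, up to logarithmic factors, both have the same complexity in terms of $n$ as finding two disjoint sets among $n$ subsets of an $n$-element set. In graphs with no star cutset, which are those met in the applications, $O(n^2\log^2 n)$ time suffices and no matrix product is needed. One more logarithmic factor yields a minimally-sided 2-join. This answers a question of the same authors.
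\end{abstract}

\section{Introduction}

Let $X$ be a set of vertices of a graph $G$. The \emph{cut} of $X$ is the graph formed by the edges with exactly one end in $X$. A \emph{biclique} is a complete bipartite graph with at least one edge. We call $X$ a \emph{1-side} if its cut is a biclique, and a \emph{2-side} if its cut consists of two vertex-disjoint bicliques. In the second case we write these as $(A_1,A_2)$ and $(B_1,B_2)$ with $A_1,B_1\subseteq X$, and we let $C_1$ and $C_2$ be the sets of remaining vertices inside and outside $X$.

The partition $(X,V(G)\sm X)$ is a \emph{1-join} if $X$ is a 1-side and both parts have at least two vertices. It is a \emph{2-join} if $X$ is a 2-side and both parts have at least three vertices. A 2-side is a \emph{path-side} if it induces a path from $A_1$ to $B_1$ with interior $C_1$, and a 2-join is \emph{non-path} if neither part is a path-side. A \emph{star cutset} is a vertex cutset in which some vertex is adjacent to all the others. As in~\cite{chtv}, the input graph $G$ is connected. It has $n\ge 6$ vertices and $m$ edges.

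Cornu\'ejols and Cunningham~\cite{cc} defined 2-joins and detected them in $O(n^3m)$ time. They have since become a standard tool for perfect graphs and even-hole-free graphs. Charbit, Habib, Trotignon and Vu\v{s}kovi\'c~\cite{chtv} lowered the time to $O(n^2m)$, for non-path 2-joins as well. To our knowledge this bound has not been improved; it is the one used by Lai, Lu and Thorup~\cite{llt}, for instance.

In Section~\ref{sec:detect} we solve both problems in $O(n^2\log^2n)$ time, given the number of common neighbors of every two vertices. The total time is therefore
\[
 O(nm+n^2\log^2 n)\qquad\text{or}\qquad O(n^{\omega+\varepsilon})\ \text{ for any }\varepsilon>0,
\]
where $\omega$ is the exponent of matrix multiplication. Recent preprints~\cite{openai,pass} give $\omega\le 9/4$.

It is natural to ask whether the matrix product can be avoided. In the \emph{disjoint sets problem of size $n$}, one is given two families of at most $n$ subsets of an $n$-element set, and must decide whether a member of the first is disjoint from a member of the second. This is also known as Orthogonal Vectors in dimension $n$. It is equivalent to distinguishing graphs of diameter 2 from graphs of diameter 3, and has been conjectured to need $n^{\omega-o(1)}$ time (see~\cite{dk}). In Section~\ref{sec:equiv} we give reductions in both directions, so that \emph{2-join detection and the disjoint sets problem have the same exponent}, whatever it may be. For comparison, detecting a star cutset is at least as hard as this problem~\cite{ks}, and was recently done in matrix multiplication time~\cite{ntv}.

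As noted in~\cite{chtv}, the known applications only look for 2-joins in graphs with no star cutset. Section~\ref{sec:prime} shows that for these graphs, and for graphs with no 1-join, the whole algorithm can be run in $O(n^2\log^2 n)$ time. For dense graphs this is nearly linear.

Some applications need a non-path 2-join with an inclusion-wise minimal side. In~\cite{chtv} one is found in $O(n^4m)$ time, or $O(n^3m)$ when there is no star cutset, and it is asked whether $O(n^4)$ is possible. In Section~\ref{sec:min} we find one at the cost of a factor $O(\log n)$ over plain detection. Section~\ref{sec:cons} lists some consequences.

The algorithm examines the vertices in a suitable order, and tests whether the current vertex is the first vertex of a side. The test (Section~\ref{sec:test}) is a directed analogue of 1-join detection (Section~\ref{sec:funnel}). The main point is that, on average, it can be run on a digraph of size $O(n\log n)$, however dense $G$ is. For this we replace distant parts of $G$ by trees (Section~\ref{sec:trees}), and choose the order so that nearby vertices which still have to be compared have almost equal neighborhoods (Section~\ref{sec:order}).

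Several ingredients are borrowed. Our digraph extends the forcing rules of~\cite{cc,chtv} to the case where only one edge of the cut is known. Breadth first search is used for 1-joins in~\cite{dahl,cmr} and for 2-joins in~\cite{chtv}. Section~\ref{sec:funnel} combines Hopcroft's smaller-half rule~\cite{hop} with the parallel searches of Even and Shiloach~\cite{es}, as is done for branching bisimulation in~\cite{gjkw}; see~\cite{jlm} for the related split decomposition of digraphs. Storing a row of a matrix as its difference from a similar row appears in~\cite{bl}.

\section{Fixing one side}\label{sec:root}

We treat the two problems together. When looking for a 2-join, call a set of vertices \emph{rich} if it has at least three elements. When looking for a non-path 2-join, require also that no path-side contains it. In both cases a superset of a rich set is rich.

\begin{lemma}\label{l:path}
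Let $M$ be a subset of a path-side, with $|M|\ge2$. Then $M$ is not a 1-side. If $M$ is a 2-side and $|M|\ge3$, then $M$ is a path-side.
\end{lemma}

\begin{proof}
Let $x_1\dots x_k$ be the path, with $x_1\in A_1$, and take $x_0\in A_2$ and $x_{k+1}\in B_2$. Let $x_p$ and $x_q$ be the first and last vertices of $M$. The only neighbor of $x_{p-1}$ in $M$ is $x_p$, and the only neighbor of $x_{q+1}$ in $M$ is $x_q$. So $M$ is not a 1-side. If it is a 2-side, its bicliques meet it in $\{x_p\}$ and $\{x_q\}$, and its other vertices have all their neighbors in $M$. If there is such a vertex, then $M=\{x_p,\dots,x_q\}$.
\end{proof}

Hence the 2-joins we want are exactly those with two rich sides. A 2-side is a path-side if and only if it induces a path whose interior vertices have degree 2 in $G$. So, with the degrees and the adjacency matrix at hand, we can test in $O(|X|)$ time whether a 2-side $X$ is rich.

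A \emph{thread} is a component of the subgraph induced by the vertices of degree 2. A path-side has at most two vertices of degree other than 2, and its remaining vertices form a subpath of a thread.

\begin{lemma}\label{l:witness}
Given a side $M$ of a 1-join, we can find in $O(n)$ time a set $T\subseteq M$ with $2\le|T|\le4$ such that every 2-side containing $T$ is rich. In particular, every 2-side containing $M$ is rich.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:path}, no path-side contains $M$. If $|M|=2$, take $T=M$, which works since $M$ is not itself a 2-side. Suppose $|M|\ge3$. As $G$ has a 1-join it is not a cycle, so its threads are paths. If possible, take three vertices of $M$ of degree other than 2, or two vertices of $M$ on different threads. Otherwise take the vertices of $M$ of degree other than 2, together with the first and last vertices of $M$ on the only thread that it meets; a path-side containing these would contain $M$. Finally, add vertices of $M$ if needed to reach size three.
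\end{proof}

The \emph{rooted problem} is the following: given a rich set $R$, find a rich 2-side disjoint from $R$, or report that there is none.

\begin{lemma}\label{l:root}
Finding a 2-join with two rich sides reduces in linear time to at most ten instances of the rooted problem on $G$.
\end{lemma}

\begin{proof}
It is enough to find five vertices of which any three form a rich set, since three of them lie on the same side. For ordinary 2-joins any five will do. For non-path 2-joins, take five vertices of degree other than 2, or five vertices on different threads.

If neither choice is possible, we solve the problem directly. The maximum degree is at most $3+2\cdot4=11$, so all but at most 44 vertices lie in $C_1\cup C_2$, for any 2-join. A thread with at least 200 vertices therefore has four consecutive vertices in the same $C_i$. Contracting or subdividing the middle edge among them preserves the 2-join and the richness of its sides. So we shorten each longer thread to 200 vertices, solve the resulting instance of bounded size, and subdivide back.
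\end{proof}

\section{Finding funnels in a digraph}\label{sec:funnel}

Consider a digraph in which each arc is \emph{hard} or \emph{soft}. A set $P$ of vertices is \emph{closed} if no arc leaves it. It is a \emph{funnel} if the arcs leaving it are all soft and form a non-empty product $B_1\times B_2$, with $B_1\subseteq P$.

\begin{lemma}\label{l:refine}
Let $D$ be a digraph with $s$ vertices and arcs in total, and $R$ a set that is reachable from every vertex. In $O(s\log s)$ time we can compute pairwise disjoint funnels avoiding $R$, such that every funnel avoiding $R$ is contained in one of them.
\end{lemma}

\begin{proof}
We maintain disjoint subsets of $V(D)\sm R$, called \emph{cells}, such that every funnel avoiding $R$ lies in a cell. At first $V(D)\sm R$ is the only cell. An \emph{exit} of a cell is a vertex of it with an out-neighbor outside it. Two exits of a cell are in the same \emph{class} if they have the same out-neighbors outside it. Every vertex of a cell has a path within the cell to an exit. We apply two rules as long as possible, giving priority to the first.
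\begin{enumerate}
\item If a hard arc leaves a cell, remove its tail from the cell.
\item If a cell $C$ has at least two classes, color one class red and all the others blue. \emph{Scan} the colored vertices one at a time, in any order: to scan $y$, give its color to all its uncolored in-neighbors in $C$. In the end all of $C$ is colored. Replace $C$ by its red part and its blue part.
\end{enumerate}
The first rule clearly preserves the invariant. For the second, let $P\subseteq C$ be a funnel. If $B_2\not\subseteq C$, the exits in $P$ are the vertices of $B_1$, and they are in one class. Otherwise $P$ stays uncolored until a vertex of $B_2$ is scanned, and that scan colors all of $B_1$. In both cases the rest of $P$ can only be colored from within $P$, so $P$ gets one color. When no rule applies, each non-empty cell has a single class and no hard arc leaving it, so it is a funnel.

\emph{Running time.} Give each vertex a weight equal to one plus its total degree in $D$, and write $w$ for the weight of a set. In rule (ii), the initial colors are read from the classes and are not written down. Each color keeps a queue of unscanned vertices. Its \emph{load} is the weight of its scanned vertices plus that of the first vertex of its queue. We always scan for the color of smaller load, and stop as soon as a queue is empty. The set $C'$ of vertices of that color is then final, and the other part is $C\sm C'$. Comparing the loads at the last scan gives $w(C')\le w(C\sm C')$. Comparing them at the last scan of the other color shows that the time spent is $O(w(C'))$.

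We move $C'$ to a new cell. The arcs that newly leave a cell are those between $C'$ and $C\sm C'$. We group them by head, and for each head we refine the classes, and the sets of non-exits, by the corresponding set of tails. We also record the hard ones for rule (i). With standard partition refinement this takes $O(w(C'))$ time. Removing a vertex $x$ in rule (i) similarly takes $O(w(x))$ time. A vertex is removed at most once and lies in the lighter part $O(\log s)$ times.
\end{proof}

We need a version with unreachable vertices and with a compressed input. Fix a linear order of the vertices. An \emph{item} is either a single arc, or the set of hard arcs from one vertex to all vertices of an interval. Let $Z(R)$ be the set of vertices with no path to $R$; it is closed.

\begin{corollary}\label{c:funnel}
Let $D$ have $\nu$ vertices and be given by $s$ items, and put $\lambda=s+\nu\log(2\nu)+1$. In $O(\lambda\log\lambda)$ time we can do each of the following.
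\begin{enumerate}
\item Compute the strong components of $D$ in topological order.
\item Given $R$, compute $Z=Z(R)$ and pairwise disjoint sets $P_1,\dots,P_k$ avoiding $R\cup Z$, such that each $P_i\cup Z$ is a funnel, and every funnel avoiding $R$ is contained in $Z$ or in some $P_i\cup Z$.
\item If $D$ is strongly connected, find a funnel avoiding, or a funnel containing, a given non-empty set, whenever there is one.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose first that all items are single arcs. Then (i) is standard. For (ii), apply Lemma~\ref{l:refine} to $D-Z$. Adding $Z$ to a funnel of $D-Z$ gives a funnel of $D$. Conversely, if a funnel $P$ avoids $R$ and $P\not\subseteq Z$, then $P\sm Z$ is a funnel of $D-Z$: the arcs leaving it form a product, which is non-empty as $P\sm Z$ has a path to $R$. For (iii), note that the complements of the funnels of $D$ are the funnels of the reversed digraph.

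In general, create a vertex for each interval of length $2^h\ge2$, with hard arcs to its two halves. Any interval is the union of at most two intervals whose lengths are powers of two, so each interval item can be replaced by at most two hard arcs. Delete the new vertices that are not reachable from old ones. Reachability between old vertices is unchanged, and so is strong connectivity. A funnel of the new digraph restricts to a funnel of $D$. A funnel $P$ of $D$ extends to one of the new digraph by adding the vertices whose intervals lie in $P$.
\end{proof}

\section{Replacing distant levels by trees}\label{sec:trees}

We use the split decomposition of Cunningham~\cite{cun}, which is computable in linear time~\cite{dahl,cmr}, in the following form.

\begin{theorem}[\cite{cun,dahl,cmr}]\label{t:split}
For a connected graph $J$ with at least two vertices, one can compute in linear time a tree with leaf set $V(J)$, whose internal nodes have degree at least three and are labeled \emph{prime} or \emph{degenerate}, with the following property. The 1-sides of $J$ are exactly the sets of leaves on one side of an edge, and the sets of leaves in some, but not all, of the branches at a degenerate node.
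\end{theorem}

We turn this tree into a tree $\Theta_J$ with some \emph{rigid} edges. To \emph{guard} an edge at one of its ends $t$ means to subdivide it next to $t$ and declare the new edge at $t$ rigid. We guard all edges at each leaf and at each prime node, and one arbitrary edge at each degenerate node. Each original edge becomes a path with exactly one non-rigid edge. \emph{In a graph with rigid edges, the cut of a 1-side or 2-side is required to have no rigid edge.}

A biclique of non-rigid edges in $\Theta_J$ is either a single edge, or a star centered at a degenerate node that omits the guarded edge. Any bipartition of the branches at a degenerate node is obtained from such a star, by putting the node on the side of its guarded branch. Therefore
\begin{equation}\label{e:tree}
\text{the 1-sides of $J$ are exactly the sets $M\cap V(J)$, where $M$ is a 1-side of $\Theta_J$.}
\end{equation}

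Now fix an instance $R$ of the rooted problem. The \emph{level} of a vertex is its distance from $R$. For $j\ge-10$, let $W_j$ be the set of vertices outside $R$ with level in $[j+1,j+11]$. Each vertex outside $R$ is in eleven of these sets. Let $E_j$ be the set of edges whose end of larger level (either end, in case of a tie) is in $W_j$. The \emph{pieces} of $E_j$ are the components of the graph formed by these edges. We compute $\Theta_J$ for all pieces $J$ of all $E_j$, in total time $O(n+m)$.

For $W_j\neq\emptyset$, let $H_j$ be obtained from $G$ by replacing the edges of each piece $J$ of $E_{j+11},E_{j+22},\dots$ by the tree $\Theta_J$. It is connected. A vertex is in at most two of these pieces, so the trees have $O(n)$ vertices and edges in total. The \emph{trace} of $X\subseteq V(H_j)$ is $X\cap V(G)$, and $X$ is \emph{rich} if its trace is. A vertex of $W_j$ is \emph{early} if its level is at most $j+8$. The vertices within distance two of an early vertex lie in no replaced piece, so they have the same neighbors in $G$ and $H_j$, and are on no rigid edge.

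\begin{lemma}\label{l:trees}
\begin{enumerate}
\item If the cut of a 1-side (resp.\ 2-side) of $H_j$ contains an early vertex, then its trace is a 1-side (resp.\ 2-side) of $G$.
\item Every 2-side of $G$ avoiding $R$ is, for some $j$, the trace of a 2-side $X$ of $H_j$ such that $X$ meets $W_j$, $X$ has no vertex of level at most $j$, and all vertices of $W_j$ in the cut of $X$ are early.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The biclique through the early vertex is a subgraph of $G$ and is disjoint from all replaced pieces. All tree edges at vertices of $G$ are rigid. So the other biclique, if any, is a subgraph of $G$ or lies in a single tree. In the last case it corresponds to a biclique of the piece by~\eqref{e:tree}. A tree containing no edge of the cut lies on one side, and so does its piece.

(ii) Each of the two bicliques lies within three consecutive levels. So each has a vertex of level $j+9$, $j+10$ or $j+11$ modulo 11 for at most five residues $j$. Choose a residue for which neither does, and choose $j$ in this class so that $W_j$ contains a vertex of smallest level of the 2-side. This vertex has a neighbor of smaller level, so one biclique lies in $E_j$. The other lies in $E_j$ or in one replaced piece. Extend the 2-side to the tree of that piece by~\eqref{e:tree}, and put each other tree on the side of its piece.
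\end{proof}

\section{Computing a good ordering}\label{sec:order}

Fix $j$, and write $H=H_j$ and $W=W_j$. Neighborhoods are now taken in $H$. Let $S_0$ be the set of vertices of level at most $\max(j,0)$. Starting from $S=S_0$, we add the vertices of $W$ to $S$, one at each \emph{step}. Let $W^+$ consist of $W$ and its neighbors outside $S_0$. Each vertex of $W$ is a leaf of at most one tree, so $|W^+|\le2|W|$.

Let $O$ be the set of vertices outside $S$ with no neighbor in $S$. The other vertices outside $S$ lie in $W^+$. We partition them into \emph{groups} according to their neighborhood in $S$. For a group $K$, let $N_K$ be the set of vertices adjacent to more than half of $K$. Put
\[
\delta(x)=\begin{cases}N(x)\sd N_K&\text{if $x$ is in the group $K$,}\\ N(x)&\text{if $x\in O$,}\end{cases}
\qquad c(y)=|\{x: y\in\delta(x)\}|,\qquad \sigma=\sum_{x\notin S}|\delta(x)|.
\]
Each $\delta(x)$ avoids $S$, so $\sigma=\sum_{y\notin S}c(y)$. At the step that adds $a$, all these symbols refer to the moment just before $a$ is added.

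\begin{lemma}\label{l:order}
The steps can be ordered so that each added vertex $a$ has a neighbor in $S$, and, summing over all steps,
\[
\sum c(a)=O(|W|\log n)\qquad\text{and}\qquad\sum\sigma=O(n|W|\log n).
\]
In total time $O(n|W|\log n)$ we can compute this ordering and provide, at each step, the groups, the lists $\delta(x)$, and a constant time membership test for each $N_K$.
\end{lemma}

\begin{proof}
We proceed in rounds. A round chooses $y\in W\sm S$ with $c(y)$ maximum; call this maximum the \emph{value} of the round. It then follows a breadth first search tree of $G$ from $R$ down to $y$, and adds the vertices of this path that are not yet in $S$. So a round has at most eleven steps.

For every vertex $z$,
\[
c(z)=|O\cap N(z)|+\sum_K\min\{|K\cap N(z)|,\,|K\sm N(z)|\},
\]
and this does not increase when $S$ grows. So throughout a round of value $v$ we have $c(z)\le v$ for all $z\in W\sm S$. Also $c(z)\le|N(z)|$, and the vertices outside $S_0\cup W$ are incident with tree edges only. Hence $c(a)\le v$ and $\sigma\le |W|v+O(n)$ at each step of the round.

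It remains to show that the values sum to $O(|W|\log n)$. Suppose that $y\in\delta(x)$ when $y$ is chosen. Then $x\in W^+$. By the end of the round, $x$ has left $O$, or has entered $S$, or lies in a group at most half as large as before. This happens $O(\log n)$ times for each $x$.

\emph{Running time.} For each group $K$ and each vertex $z$ we keep $K\cap N(z)$ and $K\sm N(z)$ as doubly linked lists, with their sizes. For each $K$ we also list the vertices $z$ for which both are non-empty. Initialization takes $O(n|W|)$ time, since edges inside $S_0$ are never read. Inserting a vertex in a group, or deleting one, takes $O(n)$ time. When a group splits we move its smaller part, so each vertex of $W^+$ moves $O(\log n)$ times. From these lists, and the adjacency lists of $O$, all $\delta(x)$ and $c(z)$ are obtained in $O(n+\sigma)$ time per step.
\end{proof}

\section{Finding a 2-side from its first vertex}\label{sec:test}

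Consider a step that adds an early vertex $a$. Let $F$ be the group of $a$ with $a$ removed, and call the other groups \emph{foreign}. We define a digraph $D$ on $V(H)\sm\{a\}$.
\begin{itemize}
\item A vertex $x\in F$ has a hard arc to each vertex of $(N(x)\sd N(a))\sm\{a,x\}$.
\item A vertex $x\notin S\cup F$ has an arc to each $y\in N(x)\sm\{a\}$. It is hard if $y\in N(a)$ or $xy$ is rigid, and soft otherwise.
\end{itemize}

\begin{lemma}\label{l:digraph}
Let $P\subseteq V(D)\sm S$ and $X=P\cup\{a\}$. Then $X$ is a 2-side if and only if $P$ is a funnel. If $P$ is closed, then $X$ is a 1-side.
\end{lemma}

\begin{proof}
Put $A_1=(P\cap F)\cup\{a\}$ and $A_2=N(a)\sm X$, and let $a'\in S$ be a neighbor of $a$. No arc leaves $P$ from $F$ if and only if each vertex of $A_1$ has neighborhood $A_2$ outside $X$. The edges of the cut at $X\sm A_1$ are the arcs that leave $P$ from $P\sm F$. They are soft exactly when they are non-rigid and avoid $A_2$. So a closed set gives a 1-side and a funnel gives a 2-side.

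Conversely, let $X$ be a 2-side. The biclique through $aa'$ has parts $X\cap N(a')$ and $A_2$. The vertices of the first part have the same neighbors in $S$ as $a$, so this part is $A_1$. The other biclique then shows that $P$ is a funnel.
\end{proof}

A vertex of $F\cup O$ has no arc to $S$, while every vertex of a foreign group has one. So $Z=Z(S)$ is the set of vertices of $F\cup O$ with no path out of $F\cup O$.

The \emph{type} of $x\in Z$ is $(p(x),q(x))\in\{0,1\}^2$, where $p(x)=1$ if $x\in F$ and $q(x)=1$ if $x\in N(a)$. For distinct $x,y\in Z$, write $e(x,y)=1$ if $xy$ is an edge and $e(x,y)=0$ otherwise. By the definition of $D$,
\begin{equation}\label{e:arc}
xy\text{ is an arc}\iff e(x,y)\ne p(x)q(y).
\end{equation}
Let $Q_1,\dots,Q_k$ be the strong components of $D[Z]$, numbered so that arcs between them go from larger to smaller indices. Let $\tau_i$ be the set of non-zero types in $Q_i$.

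\begin{lemma}\label{l:types}
\begin{enumerate}
\item Each $\tau_i$ is non-empty.
\item If $P\subseteq Z$ is closed and non-empty, the trace of $P\cup\{a\}$ is a side of a 1-join of $G$.
\item For $h>i$, the arcs from $Q_h$ to $Q_i$ are all the pairs of vertices with distinct non-zero types. The soft ones are those from type $(0,1)$ to type $(1,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x$ has type $(0,0)$, its neighbors in $H$ are out-neighbors, so they are in $Z$. By~\eqref{e:arc} they are in its strong component. As $H$ is connected, (i) follows. A vertex of non-zero type is within distance two of $a$, so it is in $V(G)$. Thus (ii) follows from (i) and Lemmas~\ref{l:digraph} and~\ref{l:trees}. For (iii), let $x\in Q_h$ and $y\in Q_i$. Since $yx$ is not an arc, $e(x,y)=p(y)q(x)$. So $xy$ is an arc if and only if $p(y)q(x)\ne p(x)q(y)$, that is, the types are distinct and non-zero. No rigid edge is involved, so this arc is soft if and only if $p(x)=q(y)=0$.
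\end{proof}

The arcs out of the foreign groups are too many to list, so we postpone one condition on them. For a foreign group $K$, a \emph{$K$-candidate} is a set $X$ that contains $a$, meets $K$, and satisfies the following:
\begin{itemize}
\item $X\subseteq\{a\}\cup F\cup K\cup O$, and the cut of $X$ has no rigid edge;
\item vertices of $X$ in the same group have the same neighbors outside $X$, and vertices of $X\cap O$ have none.
\end{itemize}
A vertex of $W^+\sm W$ that is in a group has a rigid edge to $S$, so $X\sm O\subseteq W$. For any $b\in X\cap K$, the candidate $X$ is a 2-side if and only if
\begin{equation}\label{e:question}
N(a)\cap N(b)\subseteq X.
\end{equation}
Conversely, a 2-side that contains $a$, avoids $S$ and meets $K$ is a $K$-candidate, because $A_2$, $B_2$ and $\emptyset$ then have distinct intersections with $S$. We call $(a,b,X)$ a \emph{question}, and say it is \emph{positive} if~\eqref{e:question} holds.

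\begin{lemma}\label{l:test}
In $O((\sigma+n\log n)\log n)$ time we can compute either a rich 2-side of $H$ containing $a$ and avoiding $S$, or a list of questions $(a,b,X)$ with the following properties.
\begin{enumerate}
\item Each $X$ is an inclusion-wise maximal candidate containing $Z$, and the sets $X\sm(Z\cup\{a\})$ are pairwise disjoint. If $Z=\emptyset$, each trace has at least three vertices.
\item If a question is positive, its set $X$ is a rich 2-side.
\item If some rich 2-side contains $a$ and avoids $S$, then some question is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $P\cup\{a\}$ is a rich 2-side avoiding $S$, with $a\notin P$, so that $P$ is a funnel. We give a search for each of five cases, and the algorithm runs all five.

Each search produces sets of the form $P'\cup Z'\cup\{a\}$ with $Z'\subseteq Z$ closed. If $Z'\neq\emptyset$, every 2-side of this form is rich, by Lemmas~\ref{l:types}(ii) and~\ref{l:witness}. When Corollary~\ref{c:funnel}(ii) returns an empty closed set, we apply the test of Section~\ref{sec:root} to the trace of each resulting set, and discard those that fail. This takes $O(n)$ time, as these sets share only $a$.

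\medskip\noindent\emph{Case 1: $P$ meets a foreign group.}
Build $D'$ from $D$ by adding a vertex $s_K$ for each foreign group $K$, and replacing the arcs out of each $x\in K$ as follows. The vertex $x$ has hard arcs along its rigid edges, and soft arcs to all the other vertices of $\{s_K\}\cup(\delta(x)\sm\{a\})$. Let $R'$ consist of $S$ and all the $s_K$. Then $Z(R')=Z$ in $D'$.

If a funnel $P'$ of $D'$ avoids $R'$ and meets $K$, then $s_K\in B_2$, and hence $B_1=P'\cap K$. Also, two vertices of $K$ have the same neighbors outside a set if and only if their sets $\delta$ agree outside it. It follows that the funnels $P'$ of $D'$ that avoid $R'$ and meet $K$ are exactly the sets for which $P'\cup\{a\}$ is a $K$-candidate.

Apply Corollary~\ref{c:funnel}(ii) to $D'$ and $R'$. For each output $P_i$ that meets a foreign group, pick a vertex $b$ of $P_i$ in this group, and list $(a,b,P_i\cup Z\cup\{a\})$ unless the set is discarded. This gives (i) and (ii). One of these candidates contains $P\cup\{a\}$. It satisfies~\eqref{e:question} for a foreign vertex of $P$, so it is a rich 2-side. Hence it is kept and its question is positive.

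\medskip\noindent\emph{Case 2: $P\subseteq F\cup O$ and $P\not\subseteq Z$.}
Corollary~\ref{c:funnel}(ii), applied to $D$ and the set $V(D)\sm(F\cup O)$, gives a funnel containing $P$.

\medskip
From now on $P\subseteq Z$. Since $Q_1$ is closed, Lemma~\ref{l:witness} applies to the trace of $Q_1\cup\{a\}$. After removing $a$, it gives a non-empty set $T\subseteq Q_1$ of at most four vertices, such that every funnel containing $T$ and avoiding $S$ yields a rich 2-side.

\medskip\noindent\emph{Case 3: some $z\in T$ is not in $P$.}
For each $z\in T$, apply Corollary~\ref{c:funnel}(ii) to $D$ and $R_z=(V(D)\sm Z)\cup\{z\}$. For $z\notin P$ this gives a funnel containing $P$, unless $P\subseteq Z(R_z)$. In that event $P$ avoids $Q_1$ and has no arc to it. Then $P\cup Q_1$ is a funnel. We replace $P$ by it, and one of the next two cases applies.

\medskip\noindent\emph{Case 4: $T\subseteq P$, and $\emptyset\ne P\cap Q_i\ne Q_i$ for some $i$.}
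Then $P\cap Q_i$ is a funnel of $D[Q_i]$. Conversely, adding $Q_1\cup\dots\cup Q_{i-1}$ to a funnel of $D[Q_i]$ gives a funnel of $D$. So it is enough to find a funnel of $D[Q_1]$ containing $T$, or any funnel of $D[Q_i]$ with $i\ge2$. Corollary~\ref{c:funnel}(iii) does both: for $i\ge 2$, fix a vertex of $Q_i$ and look for a funnel that avoids it and for one that contains it.

\medskip\noindent\emph{Case 5: $P$ is a union of components $Q_i$, including $Q_1$.}
We look for $i\ge2$ such that there are arcs from $Q_{i+1}$ to $Q_i$ and all of them are soft. By Lemma~\ref{l:types}(iii), this depends only on $\tau_{i+1}$ and $\tau_i$, and it makes $Q_1\cup\dots\cup Q_{i-1}\cup Q_{i+1}$ a funnel.

To see that $i$ exists, choose an arc leaving $P$, from $Q_h$ to $Q_l$, with $h-l$ minimum. Note that $l\ge2$. Let $l<g<h$. If $Q_g\subseteq P$, it has no arc to $Q_l$, so $\tau_g=\tau_l$ by Lemma~\ref{l:types}(i) and (iii). Otherwise it has no arc from $Q_h$, so $\tau_g=\tau_h$. Hence the largest $i\in[l,h-1]$ with $\tau_i=\tau_l$ satisfies $\tau_{i+1}=\tau_h$. The arcs from $Q_h$ to $Q_l$ leave $P$ and so are soft. Thus $i$ is as required.

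\medskip\noindent\emph{Running time.}
Cases 2 to 5 do not need the arcs out of foreign groups, and we omit them. Order the vertices with those of $\delta(a)$ first. For $x\in F$ we have $N(x)\sd N(a)=\delta(x)\sd\delta(a)$. So the out-neighbors of $x$ form $O(1+|\delta(x)|)$ intervals, which are found by sorting. The same holds within each $Q_i$, for the induced order. All other arcs that we use number $O(n+\sigma)$. The bound follows from Corollary~\ref{c:funnel}.
\end{proof}

\section{Detecting 2-joins and non-path 2-joins}\label{sec:detect}

\begin{lemma}\label{l:main}
The rooted problem can be solved in $O(n^2\log^2n)$ time, plus the time needed to find a positive question among those produced by Lemma~\ref{l:test}, or to decide that there is none.
\end{lemma}

\begin{proof}
For each $j$, compute the ordering of Lemma~\ref{l:order}, and apply Lemma~\ref{l:test} at every step that adds an early vertex. This takes $O(n|W_j|\log^2n)$ time, and $\sum_j|W_j|\le11n$. By Lemma~\ref{l:trees}(i), the trace of any rich 2-side found is a solution.

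Conversely, suppose there is a solution, and take $j$ and $X$ from Lemma~\ref{l:trees}(ii). Let $a$ be the first vertex of $X$ to be added. At this step $X$ avoids $S$. Since $a$ has a neighbor in $S$, it is in the cut of $X$, so it is early. Hence Lemma~\ref{l:test} gives a rich 2-side or a positive question.
\end{proof}

\begin{theorem}\label{t:main}
Given the square of the adjacency matrix of $G$, one can find a 2-join of $G$, or decide that there is none, in $O(n^2\log^2n)$ time. The same holds for non-path 2-joins. So both problems can be solved in $O(nm+n^2\log^2n)$ time, and in $O(n^{\omega+\varepsilon})$ time for every $\varepsilon>0$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{l:root} and~\ref{l:main}, it is enough to answer the questions of one step in $O(n)$ time. For a question $(a,b,X)$, the set $N(a)\cap N(b)$ is the same in $G$ and in $H$, so its size is an entry of the given matrix. We compare it with $|N(a)\cap N(b)\cap X|$. The common neighbors in $X\sm Z$ are counted directly. Since $Z$ is closed, the neighbors of $b$ in $Z$ are the vertices of $Z\cap F$ if $b\in N(a)$, and there are none otherwise. So $Z$ contributes $|Z\cap F\cap N(a)|$ or $0$. By Lemma~\ref{l:test}(i), the total time is $O(n)$.
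\end{proof}

\section{Reducing to and from the disjoint sets problem}\label{sec:equiv}

\begin{theorem}\label{t:to}
If the disjoint sets problem of size $n$ can be solved in time $t(n)$, then a 2-join, or a non-path 2-join, can be found or ruled out in $O(n^2\log^2n+t(2n)\log n)$ time.
\end{theorem}

\begin{proof}
The \emph{scale} of a group $K$ is $\lfloor\log_2|K|\rfloor$. Let $K^*$ be the earliest group, in the run of Lemma~\ref{l:order}, that contains $K$ and has the same scale. Then $|K^*|<2|K|$, and for a given vertex and a given scale there is at most one such set in the run. These sets have total size $O(|W|\log n)$, and we store them.

Let $(a,b,X)$ be a question with $b\in K$, and put $L=F\cup O\cup K^*$. Since $X\sm\{a\}\subseteq L$, the question is positive if and only if
\begin{gather}
|N(a)\cap N(b)\cap L|=|N(a)\cap N(b)\cap X|,\quad\text{and}\label{e:local}\\
\bigl(N_G(a)\sm(F\cup O)\bigr)\cap\bigl(N_G(b)\sm K^*\bigr)=\emptyset.\label{e:global}
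\end{gather}

We check~\eqref{e:local} for all questions of a step in $O(n+\sigma)$ time. The right-hand side was computed in Theorem~\ref{t:main}. For the left-hand side, the list $\{x:b\in\delta(x)\}$ contains the neighbors of $b$ in $O$, and either its neighbors or its non-neighbors in $F$. Given $|F\cap N(a)|$, this yields the count in $F\cup O$ in $O(1+c(b))$ time. For $K^*\sm F$, compute $|N(a)\cap N_K\cap(K^*\sm F)|$ once for each group, in $O(|K|)$ time, and correct it for $b$ by going through $\delta(b)$.

Call a question \emph{pending} if it passes~\eqref{e:local}. Fix a residue of $j$ modulo 11 and a scale. The sets $W_j$ with this residue are disjoint. So, among the corresponding questions, the first set in~\eqref{e:global} depends only on $a$ and the second only on $b$. Call them $\alpha(a)$ and $\beta(b)$. Take a new element $v^*$ for each $v\in V(G)$, and form the two families of sets
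\[
\alpha(a)\cup\{a^*\}\qquad\text{and}\qquad\beta(b)\cup\{v^*:\text{no question $(v,b,X)$ of this residue and scale is pending}\}.
\]
Their disjoint pairs are exactly the positive questions of this residue and scale. This gives $O(\log n)$ instances of size $2n$. If one has a disjoint pair, we locate a pair with $O(\log n)$ further calls by halving the families, and repeat the computation to recover $X$.
\end{proof}

The converse uses a variant of the graph that Roditty and Vassilevska Williams~\cite{rv} use for the diameter.

\begin{theorem}\label{t:from}
From a disjoint sets instance of size $n$, one can build in linear time a connected graph with at most $4n+2$ vertices that has a non-path 2-join if the answer is yes, and no 2-join if the answer is no.
\end{theorem}

\begin{proof}
Let $\mathcal A$ and $\mathcal B$ be the families and $\Omega$ the ground set. Take a set $V_{\mathcal A}$ with two vertices for each member of $\mathcal A$, and a set $V_{\mathcal B}$ with one vertex for each member of $\mathcal B$. Join each of these vertices to its elements in $\Omega$. Add two adjacent vertices $u$ and $v$, with $u$ complete to $V_{\mathcal A}\cup\Omega$ and $v$ complete to $V_{\mathcal B}\cup\Omega$.

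The three vertices representing a disjoint pair form a stable 2-side, and the other side contains a triangle. So they give a non-path 2-join.

Conversely, consider a 2-join. If it separates $u$ and $v$, say $u\in A_1$ and $v\in A_2$, then $B_1\subseteq V_{\mathcal A}$ and $B_2\subseteq V_{\mathcal B}$. This is impossible, as there is no edge between these sets. So one side $X$ avoids $u$ and $v$. Every vertex of $X$ sees $u$ or $v$, so $C_1=\emptyset$ and, up to symmetry, $A_1\subseteq V_{\mathcal A}$ and $B_1\subseteq V_{\mathcal B}$. Hence $X$ avoids $\Omega$, and a vertex of $A_1$ and a vertex of $B_1$ represent disjoint sets.
\end{proof}

\begin{corollary}
The infimum of the numbers $\gamma\ge2$ for which there is an $O(n^\gamma)$-time algorithm is the same for 2-join detection, for non-path 2-join detection and for the disjoint sets problem.
\end{corollary}

\section{Avoiding the matrix product}\label{sec:prime}

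The graph of Theorem~\ref{t:from} has many 1-joins. We now show that without 1-joins there are few questions.

Let $\rho(X)$ be the rank over $\mathrm{GF}(2)$ of the adjacency matrix between $X$ and its complement. This function is submodular, that is, $\rho(X\cup X')+\rho(X\cap X')\le\rho(X)+\rho(X')$ (see~\cite{os}). In a connected graph with no 1-join, $\rho(X)\ge2$ whenever $X$ and its complement have at least two vertices each.

\begin{lemma}\label{l:few}
If $G$ has no 1-join, then $O(|W|\log n)$ questions are produced for each $j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:types}(ii), $Z=\emptyset$ at every step. A candidate $X$ has no tree edge in its cut, since $X\sm O\subseteq W$ and tree edges at $W$ are rigid. The same is then true of $X\sm\{a\}$, and of unions and intersections of candidates. Each of these sets has the same cut as its trace has in $G$.

Consider first a question $(a,b,X)$ with $X\cap F=\emptyset$. Some $x\in X\sm\{a\}$ has $a\in\delta(x)$, for otherwise the trace of $X\sm\{a\}$ would be a side of a 1-join. So a step has at most $c(a)$ such questions, and Lemma~\ref{l:order} bounds their total number.

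For every other question, let its \emph{partner} $x$ be the vertex of $X\cap F$ that is added to $S$ first. Let $\Delta$ be the set of vertices other than $a$ and $x$ that are adjacent to exactly one of them. Then $\Delta\subseteq X\cap V(G)$, and $\Delta\ne\emptyset$ since $G$ has no 1-join. Fix a vertex $y$. By Lemma~\ref{l:test}(i), each $a$ has at most one question with $y\in\Delta$.

\medskip\noindent\emph{Claim. Each $x$ is the partner of at most two questions with $y\in\Delta$.}

\medskip
Take two such questions $(a_1,b_1,X_1)$ and $(a_2,b_2,X_2)$. They come from different steps, say with $S_1\subsetneq S_2$. Both sets contain $x$ and $y$, so $\rho(X_1\cap X_2)\ge2$. Since $\rho(X_1)=\rho(X_2)=2$, we get $\rho(X_1\cup X_2)\le2$.

Write $[v]$ for the adjacency vector of $v$ on $S_1$. The vectors $[a_1]=[x]$ and $[b_1]$ are distinct and non-zero, hence independent. So for each $v\in X_1\cup X_2$, the vector $[v]$ is in their span, and it determines the neighbors of $v$ outside $X_1\cup X_2$. For $v\in X_2$ it is $0$, $[x]$ or $[b_2]$.

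Suppose $[b_2]\ne[x]+[b_1]$. Then $X_1\cup X_2$ is a candidate at the first of the two steps, so $X_2\subseteq X_1$ by maximality. The vertex $a_2$ is in the group of $x$ at the second step, hence also at the first. So at the first step $a_2\in X_1\cap F$, and $a_2$ is added before $x$. This contradicts the choice of $x$. Therefore $[b_2]=[x]+[b_1]$.

A third, later, question would likewise give $[b_3]=[x]+[b_1]$. Comparing it with the second, and restricting from $S_2$ to $S_1$, would give $[b_3]=[x]+[b_2]=[b_1]$. Since $[x]\neq0$, this proves the claim.

\medskip
For $U\subseteq W$, let $f(U)$ be the number of questions for which $a$ and its partner are non-adjacent and both in $U$. If $f(U)>0$, take $y\in\Delta$ for one of these questions, and split $U$ into the non-empty sets $U'=U\cap N(y)$ and $U''=U\sm N(y)$. Every question counted by $f(U)$ whose two vertices are separated has $y\in\Delta$. So each vertex is involved in at most three of them, and
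\[
f(U)\le f(U')+f(U'')+3\min\{|U'|,|U''|\}.
\]
By induction, $f(W)\le3|W|\log_2|W|$. Questions for which $a$ is adjacent to its partner are counted in the same way, with $N(y)\cup\{y\}$ in place of $N(y)$.
\end{proof}

\begin{lemma}\label{l:star}
A graph with both a 1-join and a 2-join has a star cutset.
\end{lemma}

\begin{proof}
Let $(M_1,M_2)$ be a 1-join whose biclique has parts $N_i\subseteq M_i$. If $N_1\ne M_1$, then $N_1$ together with a vertex of $N_2$ is a star cutset, and symmetrically. So we may assume that the complement of the graph is disconnected.

Now take a 2-join. In the complement, $A_1\cup B_2$ and $B_1\cup A_2$ are connected, and each vertex of $C_1\cup C_2$ has neighbors in both. So $C_1=C_2=\emptyset$, and these two sets are complete to each other in the graph. We may assume $|A_1|\ge2$. For $v\in A_1$, the set $\{v\}\cup B_1\cup A_2$ is a star cutset separating $A_1\sm\{v\}$ from $B_2$.
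\end{proof}

\begin{theorem}\label{t:prime}
In a graph with no 1-join, and in a graph with no star cutset, a 2-join or a non-path 2-join can be found or ruled out in $O(n^2\log^2n)$ time.
\end{theorem}

\begin{proof}
Test for a 1-join by Theorem~\ref{t:split}. If there is one, then $G$ has no star cutset, so it has no 2-join by Lemma~\ref{l:star}. Otherwise each rooted problem produces $O(n\log n)$ questions by Lemma~\ref{l:few}, and we answer each of them directly in $O(n)$ time.
\end{proof}

\section{Finding a minimal side}\label{sec:min}

Following~\cite{chtv}, a 2-join is \emph{minimally-sided} if one of its sides does not properly contain a side of a 2-join. For non-path 2-joins the definition is the same, with all 2-joins required to be non-path. In both cases it is enough to start from a 2-join with two rich sides, and to find an inclusion-wise minimal rich 2-side inside one of them.

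\begin{lemma}\label{l:min}
Given a rich 2-side $X$ with rich complement, an inclusion-wise minimal rich 2-side in $X$ can be found with $O(\log n)$ instances of the rooted problem on $G$ and $O(n^2)$ further time.
\end{lemma}

\begin{proof}
Call $U\subseteq X$ \emph{good} if it contains a rich 2-side. One rooted problem, with $R=V(G)\sm U$, decides this and finds such a 2-side. To \emph{shrink into $U$} means to replace $X$ by that 2-side. There are four stages.

\medskip\noindent\emph{Forcing a vertex of $A_1$.}
List $X$ as $v_1,\dots,v_k$ by increasing distance from its complement. Find by binary search the largest $i$ for which $\{v_i,\dots,v_k\}$ is good, and shrink into this set. Now $a=v_i$ has a neighbor outside $X$, and belongs to every rich 2-side in $X$.

Build the digraph $D$ of Section~\ref{sec:test} explicitly for the graph $G$, with no rigid edges, the vertex $a$ and $S=V(G)\sm X$. Lemma~\ref{l:digraph} holds with the same proof. We keep $D$ fixed, and write $Z$ for the largest closed subset of the current set $X\sm\{a\}$.

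\medskip\noindent\emph{Ensuring that $Z\cup\{a\}$ is not good.}
While it is good, number the strong components $Q_i$ of $D[Z]$ as before, find by binary search the least $i$ for which $\{a\}\cup Q_1\cup\dots\cup Q_i$ is good, and shrink into this set.

This is done at most twice. Indeed, let $P=X\sm\{a\}$ after the first time, let $Z'$ be its largest closed subset, and suppose that $Z'\cup\{a\}$ is good. Then $Q_i\subseteq Z'$ by the choice of $i$. So $P\sm Q_i$ has the same leaving arcs as $P$, and is a funnel. Its 2-side is not rich, again by the choice of $i$. By Lemmas~\ref{l:digraph} and~\ref{l:witness}, the closed set $Z'\sm Q_i$ is therefore empty. The second time then gives a funnel properly contained in $Q_i$, and such a funnel has no non-empty closed subset.

\medskip\noindent\emph{Forcing a vertex of $B_1$.}
By a backward search, list $X\sm(Z\cup\{a\})$ as $u_1,\dots,u_l$ so that each vertex has an arc to an earlier one or to a vertex outside $X$. Find the largest $i$ for which $\{a\}\cup Z\cup\{u_i,\dots,u_l\}$ is good, and shrink into this set. By the previous stage $i\le l$. Now $b=u_i$ belongs to every rich 2-side in $X$, and is the tail of an arc leaving $X\sm\{a\}$. So we may name the parts of $X$ so that $a\in A_1$ and $b\in B_1$.

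\medskip\noindent\emph{Minimizing.}
Define a digraph on $X$ in which $x$ has arcs to $N(x)\sd N(a)$, to $N(x)\sd N(b)$, or to $N(x)$, according as $x$ is in $A_1$, $B_1$ or $C_1$. These are the forcing rules of~\cite{cc,chtv}. A subset of $X$ containing $a$ and $b$ is a 2-side if and only if it is closed in this digraph and contains $N(a)\cap N(b)$.

Go through the strong components in topological order, sources first. Delete a component if it avoids $\{a,b\}\cup(N(a)\cap N(b))$, receives no arc from another remaining component, and leaves a rich set when deleted. The result $X'$ is a rich 2-side. If a rich 2-side $X''$ were properly contained in it, then the first component of $X'\sm X''$ would have been deleted. This stage takes $O(n^2)$ time.
\end{proof}

Theorems~\ref{t:main}, \ref{t:to} and~\ref{t:prime} were all proved by solving the rooted problem, and the square of the adjacency matrix is needed only once. This gives the following.

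\begin{theorem}\label{t:min}
A minimally-sided 2-join, or a minimally-sided non-path 2-join, can be found or ruled out in $O(nm+n^2\log^3n)$ time, and in $O(n^{\omega+\varepsilon})$ time for every $\varepsilon>0$. If the graph has no star cutset, or no 1-join, then $O(n^2\log^3n)$ time suffices.
\end{theorem}

\section{Consequences}\label{sec:cons}

It is observed in~\cite[Section~6]{chtv} that finding minimally-sided non-path 2-joins in $O(n^4)$ time would save a factor $n$ in the optimization algorithms of Trotignon and Vu\v{s}kovi\'c~\cite{tv}. Together with Theorem~\ref{t:min}, that observation gives the following bounds.
\begin{enumerate}
\item For Berge graphs with neither a balanced skew partition nor a homogeneous pair, the time for maximum weighted clique and stable set drops from $O(n^6)$ to $O(n^5)$, and the time for coloring from $O(n^7)$ to $O(n^6)$.
\item For even-hole-free graphs with no star cutset, the time for maximum weighted stable set drops from $O(n^6)$ to $O(n^5)$.
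\end{enumerate}
More generally, $O(n)$ successive searches for minimally-sided 2-joins in graphs with no star cutset now cost $O(n^3\log^3n)$ in total, instead of $O(n^4m)$.

As a function of $n$, Theorem~\ref{t:main} cannot be improved by a polynomial factor without a faster algorithm for the disjoint sets problem, and Theorem~\ref{t:prime} is within logarithmic factors of the size of the input. Neither remark applies to sparse graphs with no star cutset. We do not know whether their 2-joins can be detected in $O(m^{2-\varepsilon})$ time for some $\varepsilon>0$.

\end{document}
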